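# Sharp criteria for completeness, finiteness and convergence of transport distances with concave mobility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolbeault, Nazaret and Savaré introduced a family of dynamical transport distances. They gave sufficient conditions for these distances to conserve mass, to be complete on probability measures, and to be finite. We replace these conditions by necessary and sufficient ones. For every action density and every reference measure, completeness is equivalent to the vanishing of a capacity. For power mobilities we prove a static dual formula for the distance, up to a dimension-free factor. For Lebesgue measure we deduce an explicit functional that plays the role of the $p$-th moment in Wasserstein space: it characterizes both finiteness and convergence. We also remove the restriction $\alpha>1-2/d$ from the gradient flow theorem for the heat equation on $\mathbb R^d$.

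## 1. Introduction

### 1.1 The distances

Fix $1<p<\infty$ and $q=p'$; primes denote conjugate exponents. Let $\gamma\ne0$ be a nonnegative Radon measure on $\mathbb R^d$ with support $S$. A *measure* is a nonnegative Radon measure supported in $S$. Its mass is $\|\mu\|\in[0,\infty]$, and $\mathcal P$ is the set of measures of mass one.

An *action density* is a convex function $\phi:(0,\infty)\times\mathbb R^d\to[0,\infty)$ with $\phi(\rho,tw)=|t|^p\phi(\rho,w)$ and $\phi(\rho,w)>0$ for $w\neq0$. The action $\Phi(\rho\gamma,w\gamma)=\int\phi(\rho,w)\,d\gamma$ extends to singular measures as recalled in Section 2. The distance of [DNS], which may be infinite, is
$$W(\mu_0,\mu_1)^p=\inf\Big\{\int_0^1\Phi(\mu_t,\nu_t)\,dt:\ \partial_t\mu_t+\operatorname{div}\nu_t=0\Big\},$$
where $(\mu_t)$ is a weakly\* continuous curve from $\mu_0$ to $\mu_1$.

The main examples are $\phi=|w|^ph(\rho)^{1-p}$ with a concave mobility $h:(0,\infty)\to(0,\infty)$. The *power case* is $h(\rho)=\rho^\alpha$ with $0<\alpha<1$. In that case we put
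$$\kappa=\frac q{1-\alpha},\qquad \theta=(1-\alpha)p+\alpha,\qquad s=\frac p\theta,\qquad b=\frac p{\kappa'}=1+p-\theta .$$
All four numbers exceed $1$, and
$$\frac1s=\frac1p+\frac1\kappa,\qquad \frac1{s'}=\frac\alpha q,\qquad \theta-1=\frac p\kappa=\frac b{\kappa-1}.$$

### 1.2 Previous results

To my knowledge, the best previous results are the following.

**Mass and completeness.** In the power case, mass is conserved and $\mathcal P$ is complete if $\int_{|x|>1}|x|^{-\kappa}d\gamma<\infty$. For general $\phi$ the same holds with $q$ in place of $\kappa$ [DNS, Theorem 5.8]. For $\gamma=\mathcal L^d$ this gives completeness when $d<\kappa$. Completeness fails when $d>\kappa$ [DNS, Remark 5.27], and the case $d=\kappa$ is not decided there. Lisini and Marigonda [LM] obtain the same sufficient condition, with exponent $q$, for mobilities on bounded intervals.

**Finiteness and topology.** For $\gamma=\mathcal L^d$, bounded probability densities with finite $p$-th moment are at finite distance [DNS, Corollary 5.25]. For $d<\kappa$, the distance controls moments of order less than $s(1-d/\kappa)$ [DNS, Theorem 5.9]. Carrillo, Lisini, Savaré and Slepčev [CLSS] give further sufficient conditions for finiteness on bounded convex domains, and [LM] gives sufficient conditions for finiteness and convergence in its setting. Cardaliaguet, Carlier and Nazaret [CCN] prove a time-dependent duality on the torus for $p=2$, and construct optimal potentials when $\alpha>1-2/d$.

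**Heat flow.** For $p=2$, the heat equation on $\mathbb R^d$ is a gradient flow when $\alpha>1-2/d$ [DNS, Theorem 5.29]. The later results [CLSS, Mu] concern bounded domains.

### 1.3 New results

Let $\tilde\phi(\rho,\cdot)^{1/q}$ be the norm dual to $\phi(\rho,\cdot)^{1/p}$. For $\xi\in C_c(\mathbb R^d;\mathbb R^d)$ and compact $K\subset S$, define
$$N(\xi)^q=\sup\Big\{\int\tilde\phi(\rho,\xi)\,d\gamma:\ \rho\ge0,\ \int\rho\,d\gamma\le1\Big\},$$
$$\operatorname{cap}(K)=\inf\{N(\nabla\zeta):\ \zeta\in C^1_c(\mathbb R^d),\ \zeta\ge1\text{ on }K\}.$$
In the power case $N(\xi)=\|\xi\|_{L^\kappa(\gamma)}$, so this is the usual $\kappa$-capacity.

**Theorem A.** *For every $\phi$ and $\gamma$, the following are equivalent.*

1. *$(\mathcal P,W)$ is complete.*
2. *The mass is constant along every curve of finite action.*
3. *$\operatorname{cap}(K)=0$ for every compact $K\subset S$.*
4. *There is no pair $(\sigma,\nu)$ with $\|\sigma\|+\Phi(\sigma,\nu)<\infty$ such that $\operatorname{div}\nu$ is a compactly supported element of $\mathcal P$.*

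*For $\gamma=\mathcal L^d$ and a concave mobility $h$, these conditions hold if and only if $d=1$ or*
$$\int_0^1\big(r^{1/p}h(r)^{1/q}\big)^{-d/(d-1)}dr=\infty. \tag{1}$$
*In the power case this means $d\le\kappa$. In particular, $\mathcal P$ is complete in the critical dimension.*

The remaining theorems concern the power case. Write $\|\cdot\|_\kappa$ for the norm of $L^\kappa(\gamma)$. For $f_0,f_1\in C_c^1(\mathbb R^d)$ with $f_0\le f_1$ on $S$, and with the convention $0/0=0$, put
$$M(f_0,f_1)=\Big\|\frac{\max(|\nabla f_0|,|\nabla f_1|)}{(f_1-f_0)^{1/s'}}\Big\|_\kappa,\qquad D(\mu_0,\mu_1)^s=\sup_{M(f_0,f_1)\le1}\Big(\int f_0\,d\mu_0-\int f_1\,d\mu_1\Big).$$
For $\lambda\in\mathcal P$, define the Sobolev and Poincaré trace constants
$$T(\mu)=\sup_u\|u\|_{L^s(\mu)},\qquad P_\lambda(\mu)=\sup_u\Big\|u-\int u\,d\lambda\Big\|_{L^s(\mu)},$$
where $u\in C_c^1(\mathbb R^d)$ and $\|\nabla u\|_\kappa\le1$.

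**Theorem B.** *Let $\gamma$ be arbitrary.*

*(a) For all measures $\mu_0,\mu_1$,*
$$D(\mu_0,\mu_1)\le W(\mu_0,\mu_1)\le4s\,D(\mu_0,\mu_1).$$

*(b) For every measure $\mu$, $\ T(\mu)\le W(\mu,0)\le32s\,T(\mu)$.*

*(c) If $\|\mu_0\|=\|\mu_1\|<\infty$ and $\lambda\in\mathcal P$, then*
$$W(\mu_0,\mu_1)\le32s\,\big(P_\lambda(\mu_0)+P_\lambda(\mu_1)\big).$$
*If in addition the conditions of Theorem A hold, then $P_\lambda(\mu_0)\le P_\lambda(\mu_1)+W(\mu_0,\mu_1)$.*

Now let $\gamma=\mathcal L^d$, and let $\lambda$ be the uniform probability measure on the unit ball. Define a truncated Wolff potential and its energy by
$$V_r\mu(x)=\int_0^r\big(t^{\kappa-d}\mu(B(x,t))\big)^{\frac1{\kappa-1}}\frac{dt}t,\qquad E_r(\mu)=\int(V_r\mu)^b\,d\mu .$$
Define a tail functional by
$$\Lambda(t)=\int_0^t\max(1,\tau)^{-\frac{d-1}{\kappa-1}}d\tau,\qquad H_R(\mu)=\int_R^\infty\mu(|x|>t)^\theta\,d\big(\Lambda(t)^b\big).$$
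Put $E=E_1$, $H=H_0$ and $J=E+H$. The symbols $\lesssim$ and $\asymp$ hide constants depending only on $d,p,\alpha$.

**Theorem C.** *Let $\gamma=\mathcal L^d$, with any $d\ge1$, $p>1$ and $0<\alpha<1$.*

*(a) For $\mu\in\mathcal P$,*
$$1+W(\mu,\lambda)^p\asymp1+J(\mu).$$

*(b) For $\mu_n,\mu\in\mathcal P$ with finite $J$, the following are equivalent:*

- *(i) $W(\mu_n,\mu)\to0$;*
- *(ii) $\mu_n\to\mu$ narrowly and $J(\mu_n)\to J(\mu)$;*
- *(iii) $\mu_n\to\mu$ narrowly, $\lim_{r\to0}\limsup_nE_r(\mu_n)=0$ and $\lim_{R\to\infty}\limsup_nH_R(\mu_n)=0$.*

On $\mathcal P$, the functional $E$ is bounded if $d<\kappa$, and $H$ is bounded if $d>\kappa$. So (a) gives three regimes.

| Regime | $W(\mu,\lambda)<\infty$ if and only if |
|---|---|
| $d<\kappa$ | $\int_1^\infty\mu(\lvert x\rvert>t)^\theta\,t^{p(1-d/\kappa)}\frac{dt}t<\infty$ |
| $d=\kappa$ | $E(\mu)<\infty$ and $\int_2^\infty\mu(\lvert x\rvert>t)^\theta(\log t)^{p-\theta}\frac{dt}t<\infty$ |
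| $d>\kappa$ | $E(\mu)<\infty$ |

The first line says that $|x|$ lies in the Lorentz space $L^{a,\theta a}(\mu)$, where $a=s(1-d/\kappa)$. This is the exact endpoint of the moment estimates in [DNS]. As another example, a compactly supported Ahlfors $\ell$-regular probability measure is at finite distance from $\lambda$ exactly when $\ell>d-\kappa$.

For $p=2$, let $\Psi(\rho\mathcal L^d)=\frac1{(2-\alpha)(1-\alpha)}\int\rho^{2-\alpha}dx$, and let $\Psi=\infty$ on measures that are not absolutely continuous.

**Theorem D.** *Let $\gamma=\mathcal L^d$ and $p=2$, with any $d\geq1$ and $0<\alpha<1$. The $W$-closure of $\{\Psi<\infty\}$ is $X=\{\mu:E(\mu)<\infty\}$. For $\mu\in X$ we have $W(e^{t\Delta}\mu,\mu)\to0$ as $t\downarrow0$, and*
$$\tfrac12W(e^{t\Delta}\mu,\sigma)^2+t\,\Psi(e^{t\Delta}\mu)\le\tfrac12W(\mu,\sigma)^2+t\,\Psi(\sigma) \tag{2}$$
*for all $t>0$ and all measures $\sigma$. Moreover, $\Psi$ is convex along every geodesic.*

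By the semigroup property, (2) gives the evolution variational inequality of [DNS, Theorem 5.29]. Finite mass is not assumed.

The one deep external input is the trace theorem of Cascante, Ortega and Verbitsky, stated in Section 5. Theorems A and B do not use it.

## 2. Facts from [DNS]

The function $\tilde\phi$ is concave and nondecreasing in $\rho$, is $q$-homogeneous in $z$, and satisfies $\tilde\phi(\rho,z)\le C(1+\rho)|z|^q$ (Theorem 3.1 there). Both $\phi$ and $\tilde\phi$ are extended to $\rho=0$ by limits. Put
$$\tilde\varphi(z)=\inf_{\rho>0}\tilde\phi(\rho,z)/\rho,\qquad \varphi(w)^{1/p}=\sup\{w\cdot z:\tilde\varphi(z)\le1\}.$$
If $\mu=\rho\gamma+\mu^\perp$ is the Lebesgue decomposition and $\nu=w\gamma+w^\perp\mu^\perp$, then
$$\Phi(\mu,\nu)=\int\phi(\rho,w)\,d\gamma+\int\varphi(w^\perp)\,d\mu^\perp .$$
For all other $\nu$, $\Phi=\infty$ (Lemma 3.7). Hölder's inequality gives
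$$\Big|\int\xi\cdot d\nu\Big|\le\Phi(\mu,\nu)^{1/p}\Big(\int\tilde\phi(\rho,\xi)\,d\gamma+\int\tilde\varphi(\xi)\,d\mu^\perp\Big)^{1/q}. \tag{3}$$

The functional $\Phi$ is convex, nonincreasing in $\mu$, and weakly\* lower semicontinuous (Lemma 3.9). Convexity and homogeneity give $\Phi(c\mu,\nu)\le c^{1-p}\Phi(\mu,\nu)$ for $0<c\le1$.

The extended metric $W$ is complete on the set of all measures, is weakly\* lower semicontinuous, and is attained by a curve with constant $\Phi$ whenever it is finite (Theorems 5.4–5.7). It is subadditive (Theorem 5.12):
$$W(\mu_0+\sigma_0,\mu_1+\sigma_1)\le W(\mu_0,\mu_1)+W(\sigma_0,\sigma_1).$$

In the power case, finite action forces $\nu=w\gamma$, and $\Phi=\int(|w|\rho^{-1/s'})^pd\gamma$. Since $\frac1p+\frac1{s'}+\frac1\kappa=1$, for Borel functions $\delta,g\ge0$ we get
$$\int\delta^{1/s'}g\,d|\nu|\le\Phi(\mu,\nu)^{1/p}\Big(\int\delta\,d\mu\Big)^{1/s'}\|g\|_\kappa. \tag{4}$$

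## 3. Proof of Theorem A

The equivalence of conditions 3 and 4 is a version of the Kelvin–Nevanlinna–Royden criterion; see [GoT] for the $p$-Laplacian on manifolds.

Fix $\eta\in C^1(\mathbb R;[0,1])$ with $\eta=0$ on $(-\infty,0]$, $\eta=1$ on $[1,\infty)$ and $|\eta'|\le2$. Replacing a competitor $\zeta$ for $\operatorname{cap}(K)$ by $\eta\circ\zeta$ at most doubles $N(\nabla\zeta)$. The new function has values in $[0,1]$, equals $1$ on $K$, and has zero gradient on $K$. We call such a function a *cutoff* for $K$.

**Lemma 1.** *If $\sup_K\operatorname{cap}(K)<\infty$, then $\operatorname{cap}\equiv0$.*

*Proof.* Suppose all capacities are less than $A$, and fix $K_0$. Inductively choose a cutoff $\zeta_j$ for $K_{j-1}$ with $N(\nabla\zeta_j)\le2A$, and put $K_j=K_{j-1}\cup(S\cap\operatorname{supp}\zeta_j)$. At each point of $S$, at most one $\nabla\zeta_j$ is nonzero. Hence
$$\operatorname{cap}(K_0)^q\le N\Big(\frac1n\sum_{j=1}^n\nabla\zeta_j\Big)^q\le n^{1-q}(2A)^q\to0.\qquad\square$$

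**Lemma 2.** *If $c=\operatorname{cap}(K)>0$, there is a pair $(\sigma,\nu)$ with $\|\sigma\|\le1$ and $\Phi(\sigma,\nu)\le c^{-p}$ such that $\operatorname{div}\nu$ is a probability measure on $K$.*

*Proof.* Let $\mathcal K$ be the set of $\nu$ with $\Phi(\sigma,\nu)\le c^{-p}$ for some $\sigma$ of mass at most $1$. This set is convex. By (3) it has locally uniformly bounded variation, so it is weakly\* compact by lower semicontinuity.

Take $\sigma=\rho\gamma$ with $\rho>0$; such $\rho$ suffice in the definition of $N$. By $L^p$–$L^q$ duality for the pointwise norms $\phi(\rho(x),\cdot)^{1/p}$,
$$\sup_{\nu\in\mathcal K}\int\xi\cdot d\nu\ge N(\xi)/c .$$

Consider the space of linear forms on $C_c^1$, with the topology of pointwise convergence. Both $\operatorname{div}\mathcal K$ and the set of probability measures on $K$ are compact and convex in it. If they were disjoint, Hahn–Banach would give $\zeta\in C^1_c$ with $N(\nabla\zeta)/c<\min_K\zeta$. This contradicts the definition of $c$. $\square$

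**3 ⇒ 2.** First, $\tilde\varphi(\xi(x))\le N(\xi)^q$ for every $x\in S$. To see this, use $\tilde\phi(\rho,z)\ge\rho\tilde\varphi(z)$ with probability densities $\rho$ concentrating at $x$.

Let $(\mu_t,\nu_t)$ have finite action and write $\Phi_t=\Phi(\mu_t,\nu_t)$. For a cutoff $\zeta$, put $m(t)=\int\zeta^pd\mu_t$. By concavity,
$$\zeta^p\,\tilde\phi(\rho_t,\nabla\zeta)\le(1+m)\,\tilde\phi\Big(\frac{\zeta^p\rho_t}{1+m},\nabla\zeta\Big).$$
Thus (3), with $\xi=\zeta^{p-1}\nabla\zeta$, gives
$$|m'|\le p\,\Phi_t^{1/p}\,(2(1+m))^{1/q}N(\nabla\zeta).$$
Therefore
$$\big|(1+m(t))^{1/p}-(1+m(0))^{1/p}\big|\le2N(\nabla\zeta)\int_0^1\Phi_\tau^{1/p}d\tau .$$
Apply this to cutoffs $\zeta_n$ for $S\cap\overline{B_n}$ with $N(\nabla\zeta_n)\to0$. In the limit, $\|\mu_t\|=\|\mu_0\|$ in $[0,\infty]$.

**2 ⇒ 1.** A Cauchy sequence in $\mathcal P$ converges to some measure. The limit is at finite distance from a probability measure, so it has mass one.

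**2 ⇒ 4.** If such a pair existed, with $\tau=\operatorname{div}\nu$, the curve $(\sigma+(1-t)\tau,\nu)$ would have finite action and would lose mass.

**4 ⇒ 3.** This is Lemma 2.

**1 ⇒ 3.** Suppose condition 3 fails. By Lemmas 1 and 2 there are $(\sigma_n,\nu_n)$ with
$$\|\sigma_n\|\le1,\qquad \Phi(\sigma_n,\nu_n)\le4^{-np},\qquad \tau_n=\operatorname{div}\nu_n\in\mathcal P .$$
Put $\sigma=\sum_{n\ge1}2^{-n}\sigma_n$ and $c=1/(1+\|\sigma\|)$. The curve $\big(c(\sigma+(1-t)\tau_n),\,c\nu_n\big)$ has action at most
$$\Phi(2^{-n}\sigma_n,\nu_n)\le2^{n(p-1)}4^{-np}\to0 .$$
So the probability measures $c(\sigma+\tau_n)$ converge in $W$ to $c\sigma$, whose mass is less than one. Hence $\mathcal P$ is not complete.

**The integral test.** Let $\gamma=\mathcal L^d$ and $\beta(r)=r^{1/p}h(r)^{1/q}$. This is an increasing bijection of $[0,\infty)$. For any $c,R>0$, the layer-cake formula shows that
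$$\int_{|x|>R}\beta^{-1}(c|x|^{1-d})\,dx<\infty \tag{5}$$
if and only if $d\ge2$ and the integral in (1) converges. We show that (5) holds exactly when condition 4 fails.

Suppose (5) holds. The field $w=x\max(1,|x|)^{-d}/(d|B_1|)$ has divergence $\lambda$. The function $\rho=\beta^{-1}(|w|)$ is integrable and satisfies $\phi(\rho,w)=\rho$. So condition 4 fails.

Conversely, let $(\sigma,\nu)$ violate condition 4. Put $A_R=\{R<|x|\le2R\}$, and let $e_R$ be $\sigma(A_R)$ plus the action of $(\sigma,\nu)$ on $A_R$. For large $R$, testing $\operatorname{div}\nu$ with a radial cutoff gives $|\nu|(A_R)\ge R/2$. By (3) and Jensen's inequality [DNS, Proposition 3.10],
$$|\nu|(A_R)\le e_R^{1/p}\big(|A_R|\,h(e_R/|A_R|)\big)^{1/q}=|A_R|\,\beta(e_R/|A_R|).$$
Hence $e_R\ge\int_{A_R}\beta^{-1}(c_d|x|^{1-d})\,dx$. Summing over large dyadic $R$ gives (5).

In the power case $\beta(r)=r^{1/\kappa'}$, so (1) means $d\le\kappa$. $\blacksquare$

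## 4. Proof of Theorem B

**Lemma 3.** *If $W(\mu_0,\mu_1)<\infty$ and $u\in C^1_c$, then*
$$\big|\|u\|_{L^s(\mu_0)}-\|u\|_{L^s(\mu_1)}\big|\le W(\mu_0,\mu_1)\,\|\nabla u\|_\kappa .$$
*If the conditions of Theorem A hold and $\|\mu_0\|<\infty$, the same is true for $u\in\mathbb R+C_c^1$.*

*Proof.* Along an optimal curve put $m(t)=\int|u|^sd\mu_t$. In both cases $m'=\int\nabla|u|^s\cdot d\nu_t$; the second case uses conservation of mass. By (4),
$$|m'|\le s\,m^{1/s'}\,W\,\|\nabla u\|_\kappa .$$
Integrate the derivative of $(m+\varepsilon)^{1/s}$ and let $\varepsilon\to0$. $\square$

For a pair $(f_0,f_1)$ we write $\delta=f_1-f_0$ and $G=\max(|\nabla f_0|,|\nabla f_1|)$.

### The inequality $D\le W$

Assume $W<\infty$ and $M(f_0,f_1)\le1$. Test the continuity equation of an optimal curve with $(1-t)f_0+tf_1$. With $m_t=\int\delta\,d\mu_t$, inequality (4) gives
$$\int f_0\,d\mu_0-\int f_1\,d\mu_1\le\int_0^1\big(Wm_t^{1/s'}-m_t\big)dt\le W^s .$$

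### The inequality $W\le4sD$

Assume $D<\infty$ and fix $L>2D$. We shall find $\sigma,\nu_0,\nu_1$ with
$$\mu_i=\sigma+\operatorname{div}\nu_i,\qquad\Phi(\sigma,\nu_i)\le L^p\qquad(i=0,1). \tag{6}$$

This suffices, by a linear interpolation like the one used by Peyre [Pe] for $W_2$. The curve $(1-t^s)\mu_i+t^s\sigma$, with flux $st^{s-1}\nu_i$, solves the continuity equation. It dominates $t^s\sigma$, so
$$\Phi_t^{1/p}\le st^{s-1}\,t^{-s/s'}L=sL .$$
Thus $W(\mu_i,\sigma)\le sL$ and $W(\mu_0,\mu_1)\le2sL$.

Let $\mathcal C$ be the convex set of pairs $(\sigma+\operatorname{div}\nu_0,\ \sigma+\operatorname{div}\nu_1)$ with $\Phi(\sigma,\nu_i)\le L^p$. We view these as pairs of linear forms on $C^1_c$, with the topology of pointwise convergence.

*Step 1: $(\mu_0,\mu_1)$ lies in the closure of $\mathcal C$.* By Hahn–Banach, it is enough to show for all $f_0,f_1\in C^1_c$ that
$$\int f_0\,d\mu_0-\int f_1\,d\mu_1\le\Sigma:=\sup\Big\{-\int\delta\,d\sigma-\int\nabla f_0\cdot d\nu_0+\int\nabla f_1\cdot d\nu_1\Big\}, \tag{7}$$
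where the supremum is over $\Phi(\sigma,\nu_i)\le L^p$.

If $\delta(x)<0$ at some $x\in S$, large point masses at $x$ with $\nu_i=0$ give $\Sigma=\infty$. So assume $\delta\ge0$ on $S$, and put $M=M(f_0,f_1)\in[0,\infty]$. We claim that
$$\Sigma\ge(LM/2)^s. \tag{8}$$
This is clear if $M=0$. Otherwise let $g_\varepsilon=G(\delta+\varepsilon)^{-1/s'}$ on $S$, so that $M_\varepsilon=\|g_\varepsilon\|_\kappa\uparrow M$ as $\varepsilon\downarrow0$. Take $\sigma=\rho\gamma$ with
$$\rho=\frac{m\,g_\varepsilon^\kappa}{M_\varepsilon^\kappa(\delta+\varepsilon)},\qquad m=(LM_\varepsilon/2)^s .$$
Then $\int\delta\,d\sigma\le m$. Optimizing over $\nu_0$ and $\nu_1$, the last two terms in (7) contribute
$$L\sum_{i}\|\rho^{1/s'}\nabla f_i\|_{L^q(\gamma)}\ \ge\ L\|\rho^{1/s'}G\|_{L^q(\gamma)}=L\,m^{1/s'}M_\varepsilon=2m .$$
Here we used $1+\kappa/s'=\kappa/q$. So $\Sigma\ge m$, and (8) follows.

If $M=\infty$, then (8) gives (7). Otherwise, the scaling $M(tf_0,tf_1)=t^{1/s}M$ shows that the left side of (7) is at most $(DM)^s$. Since $D<L/2$, (7) follows again.

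*Step 2: passage to the limit.* Choose nonnegative $\chi_n\in C_c^1$ with $\chi_n=1$ on $B_n$. Choose a countable set $Z\subset C_c^1$ containing every $\chi_n^s$ and a $C^1$-dense subset of every $C^1_c(B_n)$. By Step 1 there are $(\sigma^j,\nu_0^j,\nu_1^j)$ with $\Phi(\sigma^j,\nu_i^j)\le L^p$ and $\sigma^j+\operatorname{div}\nu_i^j\to\mu_i$ on $Z$.

By (4), the numbers $m_j=\int\chi_n^s\,d\sigma^j$ satisfy
$$m_j\le C_n+sL\|\nabla\chi_n\|_\kappa\,m_j^{1/s'} ,$$
so they are bounded in $j$. By (4) again, $|\nu_i^j|(B_n)$ is bounded in $j$. A subsequence converges weakly\*. By lower semicontinuity and the density of $Z$, its limit satisfies (6). This proves (a).

### Parts (b) and (c)

The first inequality in (b) and the last inequality in (c) follow from Lemma 3. For the upper bounds on $W$, we turn a pair $(f_0,f_1)$ with $M\le1$ into a single Sobolev function.

Put $v=(f_0+f_1)/2$. For $m\in\mathbb R$ and $\varepsilon>0$, let
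$$R=\big((v-m)^2+\delta^2/4+\varepsilon^2\big)^{1/2},\qquad U_m=(v-m)R^{-1/s'}\in\mathbb R+C_c^1 .$$
We have $|\nabla v|^2+|\nabla\delta|^2/4\le G^2$, so $|\nabla R|\le G$ and $|\nabla U_m|\le2GR^{-1/s'}$. Since $R\ge\delta/2$,
$$\|\nabla U_m\|_\kappa\le4 .$$

At a point of $S$ where $f_0-m>\varepsilon$, we have $v-m\ge\delta/2+\varepsilon$. Hence $R\le2(v-m)$ and $(2U_m)^s\ge v-m\ge f_0-m$. The same argument applies to $m-f_1$. So on $S$,
$$f_0-m\le\varepsilon+|2U_m|^s,\qquad m-f_1\le\varepsilon+|2U_m|^s. \tag{9}$$

For (b), take $m=0$, so that $U_0\in C_c^1$. Then
$$\int f_0\,d\mu\le\varepsilon\,\mu(\operatorname{supp}f_0)+(8T(\mu))^s .$$
Letting $\varepsilon\to0$ gives $D(\mu,0)\le8T(\mu)$.

For (c), the continuous function $m\mapsto\int U_m\,d\lambda$ is positive for $m<\inf v$ and negative for $m>\sup v$. Choose a zero $m$. The masses are equal, so (9) gives
$$\int f_0\,d\mu_0-\int f_1\,d\mu_1=\int(f_0-m)\,d\mu_0+\int(m-f_1)\,d\mu_1\le2\varepsilon\|\mu_0\|+8^s\big(P_\lambda(\mu_0)^s+P_\lambda(\mu_1)^s\big).$$
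Thus $D\le8(P_\lambda(\mu_0)+P_\lambda(\mu_1))$. In both cases (a) completes the proof. $\blacksquare$

## 5. Proof of Theorem C

Here $\gamma=\mathcal L^d$ and $P=P_\lambda$. Write $u_B$ for the mean of $u$ over $B$. If $B$ is a ball or a cube, $u\in C^1$ and $x\in\overline B$, then [GiT, Lemma 7.16]
$$|u(x)-u_B|\lesssim\int_B|\nabla u(y)|\,|x-y|^{1-d}dy. \tag{10}$$

### 5.1 Small scales

We use the following theorem, stated with our exponents. Note that $1<s<\kappa$ and $s(\kappa-1)/(\kappa-s)=b$.

> **Trace theorem** [COV, Corollary C]. Let $k$ be a positive, nonincreasing, lower semicontinuous function on $(0,\infty)$, and let $\bar k(t)=t^{-d}\int_0^tk(\tau)\tau^{d-1}d\tau$. Convolution with $k(|x|)$ is bounded from $L^\kappa(dx)$ to $L^s(\mu)$ if and only if
> $$x\mapsto\int_0^\infty k(t)\big(\bar k(t)\,\mu(B(x,t))\big)^{\frac1{\kappa-1}}t^{d-1}dt$$
> belongs to $L^b(\mu)$.

Let $\mathcal Q_r$ be any grid of half-open cubes of diameter $r/2$. For $x\in Q\in\mathcal Q_r$ and $t>r/2$ we have $Q\subset B(x,t)$. Hence
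$$r^{p(1-d/\kappa)}\sum_{Q\in\mathcal Q_r}\mu(Q)^\theta\lesssim E_r(\mu). \tag{11}$$

Let $K_r(\mu)$ be the norm, from $L^\kappa$ to $L^s(\mu)$, of convolution with $k_r(x)=|x|^{1-d}1_{|x|<r}$. Put
$$T_r(\mu)=\sup\big\{\|u\|_{L^s(\mu)}:\ u\in C_c^1,\ \|\nabla u\|_\kappa+r^{-1}\|u\|_\kappa\le1\big\}.$$

**Lemma 4.** *For all measures $\mu,\eta$ and all $r>0$, we have $T_r(\mu)^p\asymp K_r(\mu)^p\asymp E_r(\mu)$, and*
$$E_r(\eta)\lesssim E_r(\mu)+W(\mu,\eta)^p. \tag{12}$$

*Proof.* Lemma 3 gives $T_r(\eta)\le T_r(\mu)+W(\mu,\eta)$, so (12) follows from the first assertion. That assertion is a quantitative form of the trace theorem. By scaling we may take $r=1$.

Let $k(t)=t^{1-d}e^{-2t}$, and let $K(\mu)$ be the corresponding operator norm. By (10), $|u|\lesssim k_1*(|\nabla u|+|u|)$, so $T_1\lesssim K_1\lesssim K$.

The Bessel kernel $\mathcal B$ of order one satisfies $k(|x|)\lesssim\mathcal B(x)$ and $\|\mathcal B*g\|_{W^{1,\kappa}}\lesssim\|g\|_\kappa$ [St, Chapter V, §3]. Apply the definition of $T_1$ to cutoffs of $\mathcal B*g$ with $0\le g\in C_c^\infty$, and use Fatou's lemma. This gives $K\lesssim T_1$.

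Up to constants, the potential in the trace theorem lies between $V_1\mu$ and
$$V_1\mu+\int_1^\infty e^{-2t}\mu(B(\cdot,t))^{\frac1{\kappa-1}}dt .$$
For $t\ge1$, (11) gives
$$\int\mu(B(x,t))^{\theta-1}d\mu(x)\lesssim t^{d\theta}\sum_{Q\in\mathcal Q_1}\mu(Q)^\theta\lesssim t^{d\theta}E(\mu).$$
By Minkowski's inequality and the trace theorem, $T_1(\mu)<\infty$ if and only if $E(\mu)<\infty$.

Both $T_1^p$ and $E$ are monotone, $\theta$-homogeneous, translation invariant, and continuous along increasing sequences of measures. Suppose $T_1^p\lesssim E$ failed. Then there would be compactly supported $\mu_n$ with $E(\mu_n)\le2^{-n}$ and $T_1(\mu_n)\ge n$. A sum of widely separated translates of the $\mu_n$ would have $E<\infty$ and $T_1=\infty$, a contradiction. The reverse bound follows in the same way, because $T_1^s$ is countably subadditive. $\square$

Let $\lambda_Q$ be the uniform probability measure on $Q$, and put $\Pi_r\mu=\sum_{Q\in\mathcal Q_r}\mu(Q)\lambda_Q$.

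**Lemma 5.** *For every measure $\mu$, $\ W(\mu,\Pi_r\mu)^p\lesssim E_r(\mu)$.*

*Proof.* By (10) and Lemma 4,
$$\|u-u_Q\|_{L^s(\mu|_Q)}\lesssim E_r(\mu|_Q)^{1/p}\,\|\nabla u\|_{L^\kappa(Q)} .$$
By the Poincaré inequality and (11),
$$\|u-u_Q\|_{L^s(\mu(Q)\lambda_Q)}\lesssim\mu(Q)^{1/s}r^{1-d/\kappa}\|\nabla u\|_{L^\kappa(Q)}\lesssim E_r(\mu|_Q)^{1/p}\,\|\nabla u\|_{L^\kappa(Q)} .$$
Apply Theorem B(c) with reference measure $\mathcal L^d|_Q$ and centering measure $\lambda_Q$. It gives a curve supported in $\overline Q$, from $\mu|_Q$ to $\mu(Q)\lambda_Q$, with action $\lesssim E_r(\mu|_Q)$.

The sum of these curves is locally finite and joins $\mu$ to $\Pi_r\mu$. The actions add, because the closed cubes overlap only in Lebesgue null sets. Finally, $\sum_QE_r(\mu|_Q)\le E_r(\mu)$. $\square$

### 5.2 Large scales

The functional $H$ has the form of the Maz'ya–Rozin condition for weighted Hardy inequalities [Ma, §1.3]. We prove what we need directly.

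Write $\langle x\rangle=\max(1,|x|)$. Polar coordinates give
$$\int_{B_t}\langle y\rangle^{(1-d)\kappa'}dy\lesssim\Lambda(t). \tag{13}$$
The function $\Lambda$ is concave, and it is bounded exactly when $d>\kappa$. When $d\le\kappa$, define $r_n$ by $\Lambda(r_n)=2^n$. Then $r_0=1$, and $r_{n+1}\ge2r_n$ by concavity. Put $A_0=\{|x|\le1\}$ and $A_n=\{r_{n-1}<|x|\le r_n\}$ for $n\geq1$.

**Lemma 6.** *For every finite measure $\mu$,*
$$P(\mu)^p+W(\mu,\|\mu\|\lambda)^p\lesssim J(\mu)+\|\mu\|^\theta .$$

*Proof.* By the Poincaré inequality, $P(\|\mu\|\lambda)^p\lesssim\|\mu\|^\theta$. So by Theorem B(c) it suffices to bound $P(\mu)$.

Let $g=|\nabla u|$ with $\|g\|_\kappa\le1$. Apply (10) in $B=B(0,2\langle x\rangle)$, both at $x$ and at the points of $B_1$. This gives
$$|u(x)-u_{B_1}|\lesssim k_1*g(x)+I(x),\qquad I(x)=\int_Bg(y)\big(\langle x-y\rangle^{1-d}+\langle y\rangle^{1-d}\big)dy .$$
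By Lemma 4, $\|k_1*g\|^p_{L^s(\mu)}\lesssim E(\mu)$. If $d>\kappa$, then $I\lesssim1$ by (13), and we are done.

Let $d\le\kappa$ and $g_j=\|g\|_{L^\kappa(A_j)}$. The integral of $\langle x-\cdot\rangle^{(1-d)\kappa'}$ over $B_{r_j}$ is largest when $x=0$. For $x\in A_n$ we have $B\subset B_{r_{n+1}}$, so Hölder's inequality and (13) give
$$I(x)\lesssim2^{n/\kappa'}a_n,\qquad a_n=\sum_{j\le n+1}2^{(j-n)/\kappa'}g_j .$$
By Young's inequality, $\|(a_n)\|_{\ell^\kappa}\lesssim1$. Hölder's inequality with $1/s=1/p+1/\kappa$ then gives
$$\|I\|_{L^s(\mu)}^p\lesssim\sum_{n\ge0}2^{nb}\mu(A_n)^\theta\lesssim\|\mu\|^\theta+H(\mu).$$
The last step uses $\mu(A_n)\le\mu(|x|>t)$ for $n\ge2$ and $r_{n-2}\le t\le r_{n-1}$. $\square$

**Lemma 7.** *Let $d\le\kappa$, $\mu,\eta\in\mathcal P$ and $j\ge0$. Then*
$$H_{r_{j+1}}(\eta)^{1/p}\lesssim P(\mu|_{\{|x|>r_j\}})+W(\mu,\eta).$$

*Proof.* Assume the right side is finite. Fix $\chi\in C^1(\mathbb R;[0,1])$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. For a finitely supported nonnegative sequence $c=(c_n)_{n>j}$, put
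$$u(x)=\sum_{n>j}c_n2^{n/\kappa'}\chi\big(2^{-n}\Lambda(|x|)\big).$$
Then $u\in\mathbb R+C_c^1$, and $u=0$ on $\{|x|\le r_j\}$. In particular $\int u\,d\lambda=0$.

The gradient of the $n$-th term vanishes outside $A_n$, and $\Lambda'(t)^{\kappa-1}t^{d-1}=1$ for $t\ge1$. Polar coordinates therefore give $\|\nabla u\|_\kappa\asymp\|c\|_{\ell^\kappa}$. Also,
$$u^s\ge\sum_{n>j}c_n^s\,2^{ns/\kappa'}1_{\{|x|>r_n\}} .$$

Mass is conserved by Theorem A, so Lemma 3 applies to $u$. It yields
$$\Big(\sum_{n>j}c_n^s2^{ns/\kappa'}\eta(|x|>r_n)\Big)^{1/s}\lesssim\big(P(\mu|_{\{|x|>r_j\}})+W(\mu,\eta)\big)\|c\|_{\ell^\kappa} .$$
The supremum of the left side over $\|c\|_{\ell^\kappa}\le1$ is
$$\Big(\sum_{n>j}2^{nb}\eta(|x|>r_n)^\theta\Big)^{1/p}\gtrsim H_{r_{j+1}}(\eta)^{1/p}.\qquad\square$$

### 5.3 Part (a)

Lemma 6 gives $W(\mu,\lambda)^p\lesssim1+J(\mu)$. Conversely, (12) gives $E(\mu)\lesssim1+W(\mu,\lambda)^p$.

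If $d>\kappa$, then $H(\mu)\lesssim1$. If $d\le\kappa$, apply Lemma 7 with $j=0$ to the pair $(\lambda,\mu)$. It gives $H(\mu)\le2^b+H_{r_1}(\mu)\lesssim1+W(\mu,\lambda)^p$.

### 5.4 Part (b)

Write $\eta^R=\eta|_{\{|x|>R\}}$. Since $J(\mu)<\infty$, dominated convergence gives
$$E_r(\mu)\to0\ \ (r\to0),\qquad J(\mu^R)+\|\mu^R\|\to0\ \ (R\to\infty). \tag{14}$$

**(i) ⇒ (iii).** Convergence in $W$ implies weak\* convergence, which is narrow convergence within $\mathcal P$. The condition on $E_r$ follows from (12) and (14). If $d>\kappa$, then $H_R(\mu_n)\le\Lambda(\infty)^b-\Lambda(R)^b\to0$. If $d\le\kappa$, then Lemmas 6 and 7 give
$$\limsup_nH_{r_{j+1}}(\mu_n)\lesssim J(\mu^{r_j})+\|\mu^{r_j}\|^\theta ,$$
which tends to $0$ as $j\to\infty$.

**(iii) ⇒ (i).** Fix $0<r<1$ and a grid $\mathcal Q_r$ whose faces are $\mu$-null. Take $R>1$ with $\mu(\partial B_R)=0$. For $\eta\in\mathcal P$ put
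$$\hat\eta=\Pi_r(\eta-\eta^R)+\|\eta^R\|\lambda .$$
Since $V_1\eta^R\le V_r\eta+C_r$, we have $E(\eta^R)\lesssim E_r(\eta)+C_r^b\|\eta^R\|$. Also $H(\eta^R)=\Lambda(R)^b\|\eta^R\|^\theta+H_R(\eta)$. Subadditivity and Lemmas 5 and 6 give
$$W(\eta,\hat\eta)^p\lesssim E_r(\eta)+H_R(\eta)+(1+C_r^b)\|\eta^R\|+\Lambda(R)^b\|\eta^R\|^\theta. \tag{15}$$

The densities of $\hat\mu_n$ converge uniformly to that of $\hat\mu$, and all vanish outside $B_{R+1}$. So the measures $(\hat\mu_n-\hat\mu)_\pm$ have equal mass and are bounded by $\varepsilon_n\mathcal L^d|_{B_{R+1}}$, where $\varepsilon_n\to0$. By subadditivity, Theorem B(c) and the Poincaré inequality,
$$W(\hat\mu_n,\hat\mu)\le W\big((\hat\mu_n-\hat\mu)_+,(\hat\mu_n-\hat\mu)_-\big)\le C_R\,\varepsilon_n^{1/s}\to0 .$$

Apply (15) to $\mu_n$ and to $\mu$. Note that $\|\mu_n^R\|\to\|\mu^R\|$, and that $\Lambda(R)^b\|\mu^R\|^\theta+H_R(\mu)=H(\mu^R)$. Letting $n\to\infty$ and then $R\to\infty$, we obtain from (14) and (iii)
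$$\limsup_nW(\mu_n,\mu)^p\lesssim E_r(\mu)+\limsup_nE_r(\mu_n).$$
Now let $r\to0$.

**(ii) ⇔ (iii).** Assume $\mu_n\to\mu$ narrowly. For each $R$, dominated convergence gives $(H-H_R)(\mu_n)\to(H-H_R)(\mu)$.

For $0<r<1$, let $V^r\eta$ be the part of the integral $V_1\eta$ over $r<t<1$, and put $F_r(\eta)=\int(V^r\eta)^bd\eta$. If $x_n\to x$, then $\mu_n(B(x_n,t))\to\mu(B(x,t))$ for all but countably many $t$. So the uniformly bounded functions $V^r\mu_n$ converge locally uniformly to the continuous function $V^r\mu$. By tightness, $F_r(\mu_n)\to F_r(\mu)$.

Since $F_r\uparrow E$ as $r\downarrow0$ and $H-H_R\uparrow H$ as $R\uparrow\infty$, both $E$ and $H$ are lower semicontinuous along the sequence. Hence $J(\mu_n)\to J(\mu)$ if and only if both $E(\mu_n)\to E(\mu)$ and $H(\mu_n)\to H(\mu)$.

Because $H-H_R$ converges for each $R$, the convergence of $H$ is equivalent to the condition on $H_R$ in (iii). The convergence of $E$ is equivalent to the condition on $E_r$, because
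$$F_r+E_r\le E\le\big(F_r^{1/b}+E_r^{1/b}\big)^b .\qquad\blacksquare$$

## 6. Proof of Theorem D

Now $p=2$ and $\theta=2-\alpha$.

**The closure of the domain.** Since $1/\theta+s/\kappa=1$, Hölder's inequality gives $T_1(\rho\mathcal L^d)^s\le\|\rho\|_{L^\theta}$. By Lemma 4, $\{\Psi<\infty\}\subset X$. By (12), $X$ contains every measure at finite distance from one of its elements, so it is closed.

If $\mu\in X$, then $\Psi(\Pi_r\mu)<\infty$ by (11), and $W(\mu,\Pi_r\mu)\to0$ by Lemma 5 and dominated convergence. So $X$ is the closure of $\{\Psi<\infty\}$.

**Inequality (2).** The computation is that of [DNS, Theorem 5.29], which follows Daneri and Savaré [DS]. In [DNS] it relies on conservation of mass along the geodesic. We use (12) instead.

Assume the right side of (2) is finite. Let $(\mu_\tau,\nu_\tau)_{\tau\in[0,1]}$ be an optimal curve from $\sigma$ to $\mu$, with $\Phi(\mu_\tau,\nu_\tau)=W(\mu,\sigma)^2$. By (11), (12) and (4),
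$$\sup_\tau\sum_{Q\in\mathcal Q_1}\mu_\tau(Q)^\theta<\infty,\qquad \operatorname*{ess\,sup}_\tau\ \sup_{Q\in\mathcal Q_1}|\nu_\tau|(Q)<\infty. \tag{16}$$
Let $\Gamma_a$ be the heat kernel. By (16) and Young's inequality for sequences, $\|\mu_\tau*\Gamma_a\|_{L^\theta}$ is bounded uniformly in $\tau$ and locally uniformly in $a>0$.

For $\varepsilon>0$ put $a=\varepsilon+\tau t$ and
$$u_\tau=\mu_\tau*\Gamma_a,\qquad z_\tau=\nu_\tau*\Gamma_a,\qquad w_\tau=z_\tau-t\nabla u_\tau .$$
By (16), Gaussians are admissible test functions in the continuity equation. These fields have bounded spatial derivatives of every order, and $\partial_\tau u+\operatorname{div}w=0$. For almost every $\tau$, either $u_\tau>0$ everywhere or all three fields vanish. In the latter case all integrands below are read as zero.

Jensen's inequality gives $\int|z_\tau|^2u_\tau^{-\alpha}\le W(\mu,\sigma)^2$. By Cauchy–Schwarz,
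$$|\nabla u_\tau|^2/u_\tau\le\mu_\tau*(|\nabla\Gamma_a|^2/\Gamma_a)\le C_\varepsilon\,\mu_\tau*\Gamma_{2a} .$$
Since also $u_\tau\lesssim\mu_\tau*\Gamma_{2a}$, we get $\int|\nabla u_\tau|^2u_\tau^{-\alpha}\lesssim C_\varepsilon\|\mu_\tau*\Gamma_{2a}\|_{L^\theta}^\theta$. Hence this integral and $\int|w_\tau|^2u_\tau^{-\alpha}$ are bounded in $\tau$.

Multiply $\partial_\tau u+\operatorname{div}w=0$ by $\chi_Ru^{1-\alpha}/(1-\alpha)$, where $\chi_R$ is a standard cutoff at radius $R$, and integrate. The term containing $\nabla\chi_R$ is at most
$$\frac CR\int_0^1\Big(\int u^{2-\alpha}\Big)^{1/2}\Big(\int|w|^2u^{-\alpha}\Big)^{1/2}d\tau ,$$
which tends to $0$ as $R\to\infty$. Therefore
$$\Psi(u_1)-\Psi(u_0)=\int_0^1\!\!\int u^{-\alpha}\,\nabla u\cdot w\,dx\,d\tau .$$

Since $|z|^2=|w+t\nabla u|^2\ge|w|^2+2t\,\nabla u\cdot w$, it follows that
$$W(u_0,u_1)^2+2t\big(\Psi(u_1)-\Psi(u_0)\big)\le W(\mu,\sigma)^2 .$$
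Here $u_0=e^{\varepsilon\Delta}\sigma$ and $u_1=e^{(t+\varepsilon)\Delta}\mu$, and $\Psi(u_0)\le\Psi(\sigma)$ by Jensen's inequality. Both $W$ and $\Psi$ are weakly\* lower semicontinuous, so letting $\varepsilon\to0$ proves (2).

**Continuity at $t=0$.** Take $\sigma=\Pi_r\mu$ in (2). This gives
$$\limsup_{t\to0}W(e^{t\Delta}\mu,\mu)\le2W(\mu,\Pi_r\mu),$$
and the right side tends to $0$ as $r\to0$.

**Geodesic convexity.** We use the argument of [DS]. Let $(\mu_\tau)$ be a geodesic of length $L$ with $\Psi(\mu_0),\Psi(\mu_1)<\infty$. Then $\mu_\tau\in X$. For any measure $\eta$, the triangle inequality gives
$$(1-\tau)W(\eta,\mu_0)^2+\tau W(\eta,\mu_1)^2\ge\tau(1-\tau)L^2 ,$$
with equality for $\eta=\mu_\tau$. Apply (2) to $\mu=\mu_\tau$ with $\sigma=\mu_0$ and $\sigma=\mu_1$, and add with weights $1-\tau$ and $\tau$. The result is
$$\Psi(e^{t\Delta}\mu_\tau)\le(1-\tau)\Psi(\mu_0)+\tau\Psi(\mu_1).$$
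Let $t\to0$ and use lower semicontinuity. $\blacksquare$
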